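\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Separating threshold cusps from poles:\\ sharp bounds to all orders in the effective range expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A narrow peak at an S-wave threshold may be fitted as a cusp, but the usual cusp formula itself contains a pole. All amplitudes which are really free of poles are determined here, assuming only that the effective range expansion converges. They are given by the elliptic modular function. It follows that a scattering length $a$ forces a pole at momentum $|k|\le 8/|a|$ whenever the expansion converges beyond that radius, for arbitrary shape parameters and open channels. The radius falls to $2.66/|a|$ if the effective range vanishes, and the optimal radius is found for any number of known coefficients. Unitarity gives the radius $4.72/\im a$, which can be read from production spectra without a model of the source. A peak of half-width $k_h$ in the elastic intensity gives the radius $21.5\,k_h$, unless it is vanishingly weak. Each of these constants is attained by a unitary amplitude. The effect of zeros of the amplitude is bounded. For a single pole very close to threshold, the scattering length formula is proved to hold with an explicit error.
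\end{abstract}

The opening of an S-wave channel leaves a square-root singularity in every reaction coupled to it, as Wigner showed [1]. Bugg proposed that this effect explains several narrow peaks, among them the $\bar pp$ enhancement in $J/\Psi\to\gamma\bar pp$ and $X(3872)$ [2]. Swanson made a similar proposal for the $Z_c$ and $Z_b$ [3].

Guo, Hanhart, Wang and Zhao replied that a pronounced narrow peak needs a nearby pole [4]. They showed this for a separable interaction with a Gaussian regulator. Dong, Guo and Zou related the width of the cusp to the pole at leading order in an effective field theory [5], and their conclusion is now the standard one [6]. Classifications of line-shapes work at the same order [7]. However, Li and Wu have recently shown in separable models that a pole of the truncated expansion can be spurious [8].

The question is therefore how far away the nearest pole can be when nothing is truncated. It is answered below. The pole-free amplitudes are constructed first, and bounds follow in terms of the scattering length, the slope and the width of the cusp. Zeros of the amplitude and three examples are treated next. The last topic is the distinction between the formula of Ref.~[2] and a resonance.

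Take one two-body S-wave channel with centre of mass momentum $k$ and no Coulomb force. It may be coupled to any number of channels whose thresholds lie elsewhere. Its elastic amplitude and S-matrix element are
\begin{equation}
f=\frac{1}{M(k^2)-ik},\qquad S=1+2ikf=\frac{M+ik}{M-ik}, \tag{1}
\end{equation}
\begin{equation}
M(k^2)=\frac1a+\frac12 rk^2+v_2k^4+v_3k^6+\dots \tag{2}
\end{equation}
The coefficients are complex, and $a$ is finite and non-zero. Note that $S(k)S(-k)=1$. Unitarity requires
\begin{equation}
\im M\le 0\quad\text{for real } k^2 \text{ of either sign}, \tag{3}
\end{equation}
with equality if no other channel is open. An amplitude obeying eqn.~(3) will be called unitary.

A disc $|k|<\Lambda$ covers both sheets which meet at the threshold. The amplitude will be called a {\it pure cusp of radius} $\Lambda$ if, in this disc, (i) the series (2) converges and (ii) $f$ has no pole. Condition (i) says that the disc contains no further branch point and no zero of $f$. It holds for every $\Lambda$ in any polynomial fit and in the Gaussian model of Ref.~[4]. Nothing is assumed about the size of the coefficients.

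An upper bound $\Lambda\le R$ for pure cusps then has the following meaning: {\it if eqn.~(2) converges beyond $|k|=R$, there is a pole with $|k|\le R$.} For comparison, the formula $f=a/(1-iak)$ of Refs.~[2,5] has its pole at $|k|=1/|a|$.

The construction uses the modular function. For $|q|<1$,
\begin{equation}
\lambda(q)=16q\prod_{n\ge1}\left(\frac{1+q^{2n}}{1+q^{2n-1}}\right)^{8}=16q-128q^2+704q^3-\dots, \tag{4}
\end{equation}
\begin{equation}
1-\lambda(q)=\prod_{n\ge1}\left(\frac{1-q^{2n-1}}{1+q^{2n-1}}\right)^{8}=\frac{1}{1-\lambda(-q)}. \tag{5}
\end{equation}
Write $\lambda[\tau]=\lambda(e^{i\pi\tau})$. Two classical properties are needed [9]. First, $\lambda[\tau]$ is the universal covering of the plane minus $\{0,1\}$ by the half-plane $\im\tau>0$. Its covering group $\Gamma(2)$ consists of the unimodular integer matrices congruent to the identity modulo 2. Secondly, the set where $\im\lambda\ge0$ is the disjoint union of the images under $\Gamma(2)$ of the triangle
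\begin{equation}
0\le\re\tau\le1,\qquad |\tau-\tfrac12|\ge\tfrac12 , \tag{6}
\end{equation}
and these images are its connected components.

The basic result is that {\it the pure cusps of radius $\Lambda$ are exactly the amplitudes}
\begin{equation}
S=1-\lambda(q),\qquad q=-\frac{ik}{\Lambda}\,e^{-p(k^2/\Lambda^2)}, \tag{7}
\end{equation}
{\it where $p(x)$ is analytic and $\re p\ge0$ for $|x|<1$.}

To prove this, put $h=1-S=-2ik/(M-ik)$. For a pure cusp, $h$ is analytic in the disc and its only zero is a simple one at $k=0$. It never equals 1, because a zero of $S$ at $k$ means a pole at $-k$. Functions of this kind were studied by Hurwitz and Nehari [10], whose argument supplies the next step.

Near $k=0$ the equation $\lambda(q)=h$ has a unique small solution $q(k)$, with a simple zero. Set $k=\Lambda e^{i\pi\zeta}$. The half-plane $\im\zeta>0$ is simply connected, so $h=\lambda[\tau(\zeta)]$ there, with $\tau$ analytic and $\im\tau>0$. Choose the branch for which $e^{i\pi\tau}=q(k)$ at large $\im\zeta$. Then $\tau(\zeta+2)=\tau(\zeta)+2$ at large $\im\zeta$, and hence everywhere. Thus $q(k)$ continues to the whole disc, with $|q|<1$ and no further zero.

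Schwarz's lemma gives $|q|\le|k|/\Lambda$. By eqn.~(5), the relation $S(k)S(-k)=1$ gives $q(-k)=-q(k)$ near the origin, and hence throughout the disc. So $i\Lambda q/k$ is even, free of zeros and at most 1 in modulus. It may therefore be written as $e^{-p}$.

Conversely, the function $S$ of eqn.~(7) is analytic and obeys $S(k)S(-k)=1$. The only zero of $S-1$ is a simple one at $k=0$. Hence $M=ik(S+1)/(S-1)$ is even and analytic, and $M-ik=2ik/(S-1)$ never vanishes. This completes the proof.

The term linear in $k$ gives $e^{-p(0)}=a\Lambda/8$. Therefore $Y\equiv\re p(0)=\ln(8/|a|\Lambda)$ is non-negative, i.e.
\begin{equation}
\Lambda\le 8/|a|. \tag{8}
\end{equation}
Equality holds for $p=0$, that is for $a>0$ and
\begin{equation}
S=1-\lambda(-iak/8). \tag{9}
\end{equation}
By eqn.~(5) this has $|S|=1$ for real $k$, so it is unitary. The Taylor polynomials of its $M$ converge uniformly on smaller discs. The constant 8 is therefore optimal even among real polynomials. In $k^2$, the nearest pole can be 64 times further away than the leading order suggests, and no more.

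Each further coefficient of eqn.~(2) sharpens the bound. The small solution $q(k)$ does not depend on $\Lambda$. Define $c_n$ by
\begin{equation}
q(k)=-\frac{iak}{8}\exp\Big(-\sum_{n\ge1}c_nk^{2n}\Big),\quad\text{so that}\quad
p(x)=\ln\frac{8}{a\Lambda}+\sum_{n\ge1}c_n\Lambda^{2n}x^n. \tag{10}
\end{equation}
At fixed $a$, the sets $(c_1,\dots,c_n)$ and $(r,v_2,\dots,v_n)$ determine one another.

The Carath\'eodory--Toeplitz theorem [11] states that $p_0+p_1x+\dots+p_nx^n$ can be completed to a function with $\re p\ge0$ in the unit disc if and only if the Hermitian Toeplitz matrix with first row $(2\re p_0,p_1,\dots,p_n)$ is positive semi-definite. Hence {\it a pure cusp of radius $\Lambda$ with given $a,r,v_2,\dots,v_n$ exists if and only if the Hermitian Toeplitz matrix with first row}
\begin{equation}
\Big(\,2\ln\frac{8}{|a|\Lambda},\ c_1\Lambda^2,\ c_2\Lambda^4,\ \dots,\ c_n\Lambda^{2n}\Big) \tag{11}
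\end{equation}
{\it is positive semi-definite.}

This condition is closed, and a pure cusp remains one in a smaller disc. The allowed radii therefore fill an interval $0<\Lambda\le\Lambda_n$, and $\Lambda_n$ is the best bound obtainable from those coefficients. For real coefficients it is attained by a unitary amplitude. To see this, average $p(x)-p(0)$ with its reflection in the real axis; then $e^{-p}$ and $M$ are real for real $x$.

The $\Lambda_n$ decrease with $n$. At their limit all the matrices are semi-definite, so the full series for $p$ converges and has $\re p\ge0$. The limit is thus exactly the distance to the nearest pole of $f$ or singularity of $M$.

The case $n=1$ is the practical one. With $z=-iak$, eqn.~(1) gives $h=2z-2z^2+(2+r/a)z^3+\dots$. Eqns.~(4) and (10) give $h=2z-2z^2+(11/8+2c_1/a^2)z^3+\dots$. So $c_1=ar/2+5a^2/16$, and the condition is
\begin{equation}
\Lambda^2\left|\frac{ar}{2}+\frac{5a^2}{16}\right|\le 2\ln\frac{8}{|a|\Lambda}. \tag{12}
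\end{equation}
For $r=0$ this gives $\Lambda\le2.66/|a|$. For $|r|\le|a|/4$ it gives $\Lambda\le3.16/|a|$.

The cusps of Ref.~[2] are driven by absorption, and the fitted quantity is $\im a$. Here unitarity below threshold gives a stronger bound than eqn.~(8). Put
\begin{equation}
t=\frac{|k|}{\Lambda},\quad L=\ln\frac1t,\quad A=\frac{1+t^2}{1-t^2},\quad B_\pm=\frac12\Big(A\pm\frac1A\Big). \tag{13}
\end{equation}
Schwarz's lemma for a map into a half-plane gives
\begin{equation}
|p(x)-i\,\im p(0)-B_+Y|\le B_-Y\qquad\text{for }|x|=t^2. \tag{14}
\end{equation}
Define
\begin{equation}
Y_0=\max_{0<t<1}\frac{\pi/2-L}{A}\simeq0.527 . \tag{15}
\end{equation}
The maximum lies where $\pi/2-L=(1-t^4)/4t^2$, at $t\simeq0.510$ and $L\simeq0.674$. Then {\it every unitary pure cusp obeys}
\begin{equation}
\Lambda\,\im a\le 8e^{-Y_0}\simeq4.72 . \tag{16}
\end{equation}

For the proof, write $\arg a=\pi/2-U$. Eqn.~(3) gives $|U|\le\pi/2$, and one may take $p(0)=Y+i(U-\pi/2)$. Below threshold, $k=it\Lambda$ and
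\[
f=\frac{\lambda[\tau]}{2t\Lambda},\qquad \pi\tau=i\big(L+p(-t^2)\big).
\]
Eqn.~(3) makes $\im f\ge0$, so $\tau$ stays in a single image of the triangle (6). As $t\to0$, $\im\tau\to\infty$ and $\re\tau$ tends to a point of $[0,1]$. The image is therefore the triangle itself, and $|L+p(-t^2)+i\pi/2|\ge\pi/2$. With eqn.~(14),
\begin{equation}
\sqrt{U^2+(L+B_+Y)^2}\ge\pi/2-B_-Y. \tag{17}
\end{equation}

If $Y\ge Y_0$, eqn.~(16) is immediate. If $Y<Y_0$, take the value of $t$ at which $AY_0=\pi/2-L$. The right-hand side of eqn.~(17) is then positive, and squaring gives
\[
U^2\ge\Big(\frac\pi2-L-AY\Big)\Big(\frac\pi2+L+\frac YA\Big)\ge A\Big(\frac\pi2+L\Big)(Y_0-Y)\ge2(Y_0-Y).
\]
Hence $\Lambda\,\im a=8e^{-Y}\cos U\le8e^{-Y-U^2/2}\le8e^{-Y_0}$, as required.

Equality holds for $p=-i\pi/2+Y_0(1-x)/(1+x)$. Above threshold this gives $0<q<1$, so $0<S<1$. Below threshold it gives $\re\tau=1/2$ and $\pi\,\im\tau=L+AY_0\ge\pi/2$, which lies in the triangle. Eqn.~(3) therefore holds on both sides.

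Eqn.~(16) can be used without knowing the production mechanism. The vector of production amplitudes is $(1-iK\rho)^{-1}P$, where $\rho$ is the diagonal matrix of phase space factors and $K$ and $P$ are smooth in $k^2$ [12]. Let $F$ and $F_j$ be the threshold values of these amplitudes in the channel which is opening and in an open channel $j$. Let $f_j$ be the transition amplitude between the two at threshold. To first order in $k$, the production amplitudes are $F(1+iak)$ and $F_j+ikf_jF$, as in the analysis of the $\pi\pi$ cusp [13].

The spectrum in the threshold channel is then $W_0k(1-2k\,\im a+\dots)$ with $W_0=|F|^2$. Its slope measures $\im a$ for any smooth source. The spectrum in channel $j$ is $W_j+\alpha_jk$ just above threshold and $W_j+\beta_j|k|$ just below, where
\[
\beta_j+i\alpha_j=-2\rho_jF_j^*f_jF,\qquad W_j\ge\rho_j|F_j|^2 .
\]
The inequality allows for a smooth incoherent background. The optical theorem gives $\im a=\sum_j\rho_j|f_j|^2$. So $4W_0\,\im a\ge\sum_j(\alpha_j^2+\beta_j^2)/W_j$, and
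\begin{equation}
\Lambda\le18.9\,W_0\Big/\sum_j\frac{\alpha_j^2+\beta_j^2}{W_j}. \tag{18}
\end{equation}
Unobserved channels may be left out of the sum. Ref.~[4] recommended comparing elastic and inelastic spectra; eqn.~(18) turns that advice into an inequality between measured quantities.

The width of the peak gives another test. It applies to $|f|^2$, and to production in the approximation of a constant source used in Refs.~[2,5]. From eqn.~(4),
\[
\phi(q)\equiv-\ln\frac{\lambda(q)}{16q}=8\sum_{n\ge1}(-1)^{n-1}\ln(1+q^n)=8q-12q^2+\frac{32}{3}q^3-6q^4+\dots
\]
Its coefficients obey $|b_m|\le8m$. For $0<y\le1/20$ this gives $\sum_{m\ge2}m^2|b_m|y^m<4y$. Three facts follow in that range: (a) $\re\phi(q)\le\phi(|q|)$, since $1-\cos m\theta\le m^2(1-\cos\theta)$; (b) $0<y\phi'(y)<1$; (c) $\phi(y)$ is convex in $\ln y$.

Eqn.~(7) gives $-\ln|f/a|=\re\phi(q)+\re p-Y$, with $|q|=te^{-\re p}$. Eqn.~(14) gives $\re p\le AY$. By (a) and (b), for $t\le1/20$,
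\begin{equation}
-\ln|f/a|\le\phi(te^{-AY})+(A-1)Y. \tag{19}
\end{equation}
Let $t_0\simeq0.0464$ solve $\phi(t_0)=\frac12\ln2\simeq0.3466$. For $t<t_0$, the right-hand side of eqn.~(19) is below $\frac12\ln2$ at $Y=0$ and below 0.33 at $Y=75$. By (c), it is below $\frac12\ln2$ for all $Y$ in between.

Suppose now that $|f|^2$ has fallen to $|a|^2/2$ at $|k|=k_h$, on either side of threshold, and that $|a|k_h\ge10^{-30}$. A radius $\Lambda>k_h/t_0$ would give $t<t_0$ and $Y<75$, which has just been excluded. Hence
\begin{equation}
\Lambda\le k_h/t_0\simeq21.5\,k_h. \tag{20}
\end{equation}
Eqn.~(9) gives equality on the low-mass side. The scattering length formula with $a>0$ would put the pole of a peak of that width at $2.4\,k_h$. A narrow peak does need a pole, but its width alone allows that pole to be nine times further away in momentum.

Condition (i) excludes zeros of $f$, the CDD zeros [14]. Some restriction on them is unavoidable. The amplitude $S=e^{2iak}$ with $a>0$ is unitary and has no pole anywhere. Yet $|f|=|\sin ak|/k$ above threshold and $(1-e^{-2a|k|})/2|k|$ below, so its peak is arbitrarily high and narrow for large $a$. It has zeros at $k=n\pi/a$, $n\ne0$.

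The effect of a finite number of zeros may be bounded using
\begin{equation}
\chi(w)=i\left(2\lambda\Big[i\,\frac{1+w}{1-w}\Big]-1\right),\qquad C\equiv|\chi'(0)|=\frac{\Gamma(1/4)^4}{4\pi^2}\simeq4.377 . \tag{21}
\end{equation}
This is an odd universal covering of the plane minus $\{\pm i\}$ by the unit disc [9].

Let $f$ be analytic for $|k|<\Lambda$ and vanish there at no more than $N$ values of $k^2$. Since $S(k)S(-k)=1$, one has $S=e^{2i\delta}$ with $\delta=ak+\dots$ odd and analytic. Each positive integer $n$ for which $\delta$ reaches $\pm n\pi$ uses up one zero. So $\delta$ omits $\pm n\pi$ for some $n\le N+1$. Then $i\delta/n\pi=\chi(w(k))$ with $w(0)=0$ and $|w|<1$. Schwarz's lemma gives, as in Landau's theorem,
\begin{equation}
|a|\Lambda\le\pi C(N+1)<13.8\,(N+1). \tag{22}
\end{equation}
Linear growth is necessary. Take $\delta=ak/(1+k^2/\Lambda^2)$ with $a\Lambda=2\pi(N+1)$. It maps the disc one-to-one onto the plane slit along the real axis for $|\delta|\ge(N+1)\pi$. It therefore gives a unitary amplitude with exactly $N$ zeros and no pole.

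Three examples from Ref.~[2] show where these bounds have force. The first is the $nn$ final state in $\pi^-d\to\gamma nn$. In the present sign convention $a=18.9$ fm and $r=2.75$ fm [15]. Eqn.~(12) gives $\Lambda\le2.47/a\simeq26$ MeV/c, well inside the pion cut at 67 MeV/c. A pole or zero must lie within that radius for any shape parameters. The familiar virtual state is near 10 MeV/c.

The second is $\bar pp$, for which Ref.~[2] finds $\im a\simeq1.8$ fm. Treat it as one neutral channel. With $\re a=0$ the scattering length formula has a pole at $|k|=110$ MeV/c. The amplitude saturating eqn.~(16) has the same scattering length and no pole within 518 MeV/c, far beyond the pion cut. The threshold slope alone therefore cannot establish a $\bar pp$ state. A case for one must rest on further data or on dynamics.

The third is $X(3872)$. If pion exchange and the $D^*$ width are neglected, the branch point nearest to the $D^0\bar D^{*0}$ threshold is the charged threshold, at $k=126$ MeV/c. A pole or zero inside this radius is compulsory if $|a|>12.6$ fm, or if $\im a>7.4$ fm, or if $|a|>5$ fm and $|r|\le|a|/4$.

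It remains to relate the formula $a/(1-iak)$ to a resonance. It has one pole, whereas the Flatt\'e form used for $f_0(980)$ has two. Morgan's rule associates one nearby pole with a small effective range and two with a large one [16]. The rule, like the related compositeness criteria [17], is derived by dropping the shape parameters. That step can be avoided.

{\it Suppose that eqn.~(2) converges for $|k|<\Lambda$, and that $f$ has just one pole there, a simple one at $k_p$, with $\epsilon=|k_p|/\Lambda\le1/50$. Then, for $u=|k|^2/(|k_p|\Lambda)<1$,}
\begin{equation}
\left|\frac1f-\Big(\frac1a-ik\Big)\right|\le\frac{6.2\,|k|^2}{\Lambda(1-24\epsilon)\sqrt{1-u^2}},\qquad
|r|\Lambda\le\frac{12.4}{1-24\epsilon}<24 . \tag{23}
\end{equation}

The proof adapts the annulus argument of Jenkins, in the form given by Bergweiler and Eremenko [18], to the symmetry $k\to-k$. In the annulus $|k_p|<|k|<\Lambda$, $h$ is analytic and omits 0 and 1. So $h=\lambda[\tau(\zeta)]$ on the strip $0<\pi\,\im\zeta<\ln(1/\epsilon)$. By eqn.~(5), $\tau(\zeta+1)$ and $\tau(\zeta)+1$ give the same value of $\lambda$. Hence $\tau(\zeta+1)=\gamma\tau(\zeta)$, where $\gamma$ is the unit translation followed by an element of $\Gamma(2)$. It has even trace and is not the identity.

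A unit step along the middle of the strip has hyperbolic length $\pi^2/\ln(1/\epsilon)<2.53$, and analytic maps do not increase this length. A matrix with $|\mathrm{tr}\,\gamma|\ge4$ moves every point by at least $2\cosh^{-1}2>2.63$. So the trace is 0 or $\pm2$.

If it were $\pm2$, $\gamma^2$ would be a parabolic element of $\Gamma(2)$. The image under $h$ of the circle $|k|=\sqrt\epsilon\,\Lambda$ could then be deformed into a non-zero multiple of a loop round 0, 1 or $\infty$. It would wind round 0 or 1. But $h$ and $1-h$ each have one zero and one pole inside the circle, so both winding numbers vanish.

The trace is therefore 0, and $\gamma$ is a half-turn about a point $\tau_0$. The variable $w=(\tau-\tau_0)/(\tau-\tau_0^*)$ is then an odd single-valued function of $k$ in the annulus, with $|w|<1$. As a function of $w$, $M/k=i(1-2/\lambda[\tau])$ is a universal covering of the plane minus $\{\pm i\}$. It changes sign under $\gamma$, so it vanishes at $w=0$. After a rotation of $w$,
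\begin{equation}
M=k\,\chi(w),\qquad w=\sum_{n\ \mathrm{odd}}w_n(k/\Lambda)^n . \tag{24}
\end{equation}

Parseval's relation at the two edges of the annulus gives $\sum_{n>0}|w_n|^2\le1$ and $\sum_{n>0}|w_{-n}|^2\epsilon^{-2n}\le1$. On the circle $|k|=\sqrt\epsilon\,\Lambda$, the mean of $|w|^2$ is thus at most $2\epsilon$. By the Cauchy--Schwarz inequality, its maximum is at most $4\epsilon/(1-\epsilon^2)$.

An element of $\Gamma(2)$ moves $\tau=i$ by a distance $d$, where $2\cosh d$ is the sum of the squares of its entries. Apart from the identity, $\cosh d\ge3$. So $\chi$ is one-to-one for $|w|<R_0=\tanh(\frac14\cosh^{-1}3)=\sqrt2-1$. The growth theorem for odd univalent functions [19] gives $|\chi|\le C|w|/(1-|w|^2/R_0^2)$. On the circle this is at most $C|w|/(1-24\epsilon)$.

Write $M=\sum M_nk^{2n}$ and take the mean of $|M|^2$ over the circle:
\begin{equation}
\sum_{n\ge0}|M_n|^2(\epsilon\Lambda^2)^{2n}\le\frac{2C^2\epsilon^2\Lambda^2}{(1-24\epsilon)^2}. \tag{25}
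\end{equation}
The Cauchy--Schwarz inequality applied to $\sum_{n\ge1}M_nk^{2n}$ gives the first part of eqn.~(23), since $\sqrt2\,C<6.2$. The limit $k\to0$ gives the second.

Thus a lone pole very close to threshold enforces the line-shape of Ref.~[2]. If instead $|r|\ge24/\Lambda$, a second pole must lie in the disc. The constants in eqns.~(22) and (23) are not claimed to be optimal. For small $\epsilon$, eqn.~(24) gives the better estimate $|r|\Lambda\le2C+O(\epsilon)$.

To summarise, cusps without poles exist, and within the radius of convergence of the effective range expansion they all have the form (7). The optimal limits on the distance to the nearest pole are eqns.~(8), (11), (12), (16) and (20). They hold to all orders and for any number of open channels. They do not say on which sheet the pole lies. If a left-hand cut or another threshold is closer than the stated radius, they do not require a pole at all. Coulomb forces and degenerate coupled thresholds are not covered, and a specific dynamical model may obey tighter limits.

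The function theory used above is classical [9--11,18,19]. Related methods have been applied by Haldar, Sinha and Zahed to a different problem, the low energy coefficients of crossing-symmetric amplitudes [20]. The step taken here is to identify the relation $S(k)S(-k)=1$ between the two sheets with the modular identity (5). I am not aware of an earlier statement of eqn.~(7) or of the bounds on poles derived from it.

\end{document}
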